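\documentclass[11pt]{amsart}
\usepackage{amssymb,bm,hyperref}

\newcommand{\m}{{\bf m}}
\newcommand{\n}{{\bf n}}
\newcommand{\w}{{\bf w}}
\newcommand{\bv}{{\bf v}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ue}{{\bm{\epsilon}}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\begin{document}
\title[Sharp convergence and recurrence without commutativity]{Sharp pointwise
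convergence and multiple recurrence for cubic and polynomial averages of
non-commuting transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu and Frantzikinakis proved that multiple ergodic averages of non-commuting
transformations converge pointwise along cubes and along shifted polynomials. We
prove a common extension of their two theorems, under a weaker growth condition that
we show is optimal, and we determine the exact range of $L^q$ exponents for the cubic
averages. We also answer their two questions on multiple recurrence. For ergodic
transformations the limit is positive and both answers are affirmative. In general
both answers are negative, even for transformations whose ergodic components are
rotations.
\end{abstract}

\subjclass[2020]{Primary: 37A30; Secondary: 37A44, 28D05.}

\maketitle

\section{Main results}
This paper concerns multiple ergodic averages of measure preserving transformations
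that are subject to no algebraic relation. Q.~Chu and N.~Frantzikinakis \cite{CF}
established pointwise convergence for two families of such averages. We find the
optimal ranges of summation and of integrability in their results, and we study
whether the limit is positive.

\subsection{Cubic and polynomial averages}
Let $V_k^*:=\{0,1\}^k\setminus\{{\bf 0}\}$. Extending work of I.~Assani
\cite{As07,As10}, it is shown in \cite[Theorem~1.1]{CF} that for arbitrary measure
preserving transformations and bounded functions the \emph{cubic averages}
\begin{equation}\label{E:cubic}
\frac1{N^k}\sum_{\m\in[N]^k}\prod_{\ue\in V_k^*}f_\ue(T_\ue^{\ue\cdot\m}x)
\end{equation}
converge almost everywhere. By \cite[Theorem~1.3]{CF}, so do the averages
\begin{equation}\label{E:poly}
\frac1{Nb(N)}\sum_{m\in[N],\,n\in[b(N)]}\ \prod_{i=1}^\ell f_i(T_i^{m+p_i(n)}x),
\end{equation}
if the $p_i$ and their differences are non-constant integer polynomials of degree at
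most $d$, $b(N)\to\infty$, and $b(N)^d/N\to0$.

We treat both types at once. Fix $r,s,d\in\N$ and write $\w=(\m,\n)\in\Z^r\times\Z^s$.
A \emph{shifted polynomial} is a polynomial with integer coefficients of the form
$$
P(\w)=L(\m)+p(\n),
$$
where $L$ is a non-zero linear form and $p$ has degree at most $d$ (possibly $p=0$).
A family $P_1,\dots,P_\ell$ of shifted polynomials is \emph{admissible} if no two of
the polynomials $P_i-P_i({\bf 0})$ are proportional. We average over the boxes
$\Phi_N:=[N]^r\times[b(N)]^s$, where $b\colon\N\to\N$ satisfies
\begin{equation}\label{E:growth}
b(N)\to\infty\quad\text{and}\quad b(N)^{d-1}/N\to0 .
\end{equation}

\begin{theorem}\label{T:conv}
Let $T_1,\dots,T_\ell$ be measure preserving transformations of a probability space
$(X,\X,\mu)$, let $f_1,\dots,f_\ell\in L^\infty(\mu)$, and let $P_1,\dots,P_\ell$ be
admissible. If \eqref{E:growth} holds, then the averages
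\begin{equation}\label{E:main}
\frac1{|\Phi_N|}\sum_{\w\in\Phi_N}f_1(T_1^{P_1(\w)}x)\cdots f_\ell(T_\ell^{P_\ell(\w)}x)
\end{equation}
converge almost everywhere, to a limit that does not depend on $b$.
\end{theorem}

The averages \eqref{E:cubic} and \eqref{E:poly} are special cases. For the latter, the
range $b(N)=o(N^{1/d})$ becomes $b(N)=o(N^{1/(d-1)})$. Thus quadratic polynomials
allow $b(N)=o(N)$ in place of $o(\sqrt N)$, and linear polynomials require no upper
bound. The new range cannot be enlarged at all.

\begin{theorem}\label{T:sharp}
Let $p_1,p_2\in\Z[t]$ both have degree $d\geq2$. Suppose that $b(N)\to\infty$ and that
$b(N)^{d-1}/N$ does not tend to $0$. Then there exist $T_1,T_2$ and bounded $f_1,f_2$
for which the averages \eqref{E:poly}, with $\ell=2$, converge neither weakly nor
almost everywhere.
\end{theorem}

As in \cite{CF}, convergence is deduced from a result on characteristic factors. The
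seminorms that it involves are recalled in Section~\ref{SS:semi}.

\begin{theorem}\label{T:char}
Under the hypotheses of Theorem~\ref{T:conv} there is $k=k(\ell,d)$ such that the
averages \eqref{E:main} tend to $0$ almost everywhere whenever
$\nnorm{f_i}_{k,T_i}=0$ for some $i$.
\end{theorem}

The argument of \cite{CF} uses substitutions $m\mapsto m-p(n)$, which displace the box
by about $b(N)^d$. We move instead along the level sets of one of the polynomials,
which displaces it by only $O(b(N)^{d-1})$.

\subsection{Cubic averages of unbounded functions}
For linear iterates we can say exactly how much integrability is needed.

\begin{theorem}\label{T:Lq}
Let $L_1,\dots,L_\ell\colon\Z^k\to\Z$ be non-zero linear forms, no two proportional,
and let $q_1,\dots,q_\ell\in[1,\infty]$. The averages
\begin{equation}\label{E:lin}
\frac1{N^k}\sum_{\m\in[N]^k}\prod_{i=1}^\ell f_i(T_i^{L_i(\m)}x)
\end{equation}
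converge almost everywhere for all measure preserving $T_i$ and all
$f_i\in L^{q_i}(\mu)$ if and only if
\begin{equation}\label{E:rank}
\sum_{i\in S}\frac1{q_i}\leq\rank\{L_i\colon i\in S\}\quad\text{for every }S\subset[\ell].
\end{equation}
In particular, the cubic averages \eqref{E:cubic} converge almost everywhere for all
$T_\ue$ and all $f_\ue\in L^q(\mu)$ if and only if $q\geq(2^k-1)/k$.
\end{theorem}

For a single transformation, Demeter, Tao, and Thiele \cite{DTT} observed that ranges
of this kind follow from H\"older's inequality, and they went beyond them. For
$2$-dimensional cubes they allow $q_i>1$ with $\sum1/q_i<5/2$. Theorem~\ref{T:Lq}
shows that no such gain is possible for distinct transformations; our examples are
commuting rotations.

\subsection{Positivity of the limit and multiple recurrence}
Let $\mu(A)>0$. Problem~1 of \cite{CF} asks whether there is always $\m\in\N^k$ with
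\begin{equation}\label{E:rec1}
\mu\Big(A\cap\bigcap_{\ue\in V_k^*}T_\ue^{-\ue\cdot\m}A\Big)>0.
\end{equation}
Problem~2 asks whether, for distinct $p_i\in\Z[t]$ with $p_i(0)=0$, there are always
$m,n\in\N$ with
\begin{equation}\label{E:rec2}
\mu\big(A\cap T_1^{-m-p_1(n)}A\cap\dots\cap T_\ell^{-m-p_\ell(n)}A\big)>0.
\end{equation}
Positive answers were expected there. They are known for commuting transformations
and for weak mixing ones (see \cite{CF}). Assani \cite{As07} obtained \eqref{E:rec1}
for $k=2$ and sets of large measure, and Frantzikinakis and Zorin-Kranich \cite{FZ}
obtained \eqref{E:rec2} for rationally independent polynomials. We first show that
ergodicity is always enough.

\begin{theorem}\label{T:erg}
In Theorem~\ref{T:conv}, suppose that $T_i$ is ergodic, $P_i({\bf 0})=0$, and
$f_i\geq0$ for every $i$. Then the limit of \eqref{E:main} is positive almost
everywhere on the set $\{f_1\cdots f_\ell>0\}$.
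\end{theorem}

Taking $f_i={\bf 1}_A$ and integrating over $A$ gives \eqref{E:rec1} and
\eqref{E:rec2} for all ergodic transformations. Without ergodicity both answers are
negative.

\begin{theorem}\label{T:counter}
\begin{enumerate}
\item For every $k\geq21$ there exist measure preserving transformations $T_\ue$,
$\ue\in V_k^*$, and a set $A$ with $\mu(A)>0$, such that \eqref{E:rec1} fails for every
$\m\in\N^k$.
\item For every $\ell\geq2\cdot10^5$ there exist measure preserving transformations
$T_1,\dots,T_\ell$ and a set $A$ with $\mu(A)>0$, such that \eqref{E:rec2}, with
$p_i(n)=in$, fails for all $m,n\in\N$.
\end{enumerate}
In both cases the ergodic components of each transformation are rotations on compact
abelian groups.
\end{theorem}

Failure of recurrence without commutativity is well known for iterates that depend on
one variable; see \cite{FLW,KS} and the references there. Those examples rest on weak
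mixing behavior. By Theorem~\ref{T:char} such behavior has no effect on the averages
\eqref{E:main}, so a different mechanism is needed here. We have not optimized the
numerical constants.

\subsection{Open problems}
Our results leave the following two cases undecided.

\begin{problem}
What is the least $k$ for which \eqref{E:rec1} can fail for every $\m\in\N^k$? In
particular, can this happen for $k=2$?
\end{problem}

\begin{problem}
Find the optimal condition on $b$ for pointwise convergence of \eqref{E:poly} when
exactly one of the $p_i$ has maximal degree.
\end{problem}

\subsection{General conventions and notation}
Probability spaces are Lebesgue spaces and transformations are invertible. We write
$[N]:=\{1,\dots,N\}$, $Tf:=f\circ T$, and $\E_{n\in F}$ for the average over $F$. The
$\sigma$-algebra of $T$-invariant sets is $\cI_T$. For $t\in\T:=\mathbb{R}/\Z$, the
distance from $t$ to $0$ is $\norm t$. The \emph{leading form} of a polynomial is its
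homogeneous part of top degree, and $(\tau_hR)(\w):=R(\w+h)$.

\section{Background material}
\subsection{The seminorms $\nnorm{\cdot}_k$}\label{SS:semi}
For a system $(X,\X,\mu,T)$ and $f\in L^\infty(\mu)$, the Host--Kra seminorms are
$$
\nnorm f_1:=\norm{\E(f|\cI_T)}_{L^2(\mu)},\qquad
\nnorm f_{k+1}^{2^{k+1}}:=\lim_{H\to\infty}\E_{h\in[H]}\nnorm{T^hf\cdot\bar f}_k^{2^k}.
$$
They increase with $k$, and there are factors $\cZ_k$ such that $\nnorm f_{k+1}=0$ if
and only if $\E(f|\cZ_k)=0$; see \cite{HK,CFH}. For an integer $c\neq0$, bounding a
sum over multiples of $c$ by the full sum and using H\"older's inequality gives
\begin{equation}\label{E:dilate}
\limsup_{H\to\infty}\E_{t,t'\in[H]}\nnorm{T^{c(t-t')}f\cdot\bar f}_k
\leq2|c|\,\nnorm f_{k+1}^2 .
\end{equation}
By the mean ergodic theorem, the case $k=1$ implies
\begin{equation}\label{E:Ic}
\norm{\E(f|\cI_{T^c})}_{L^2(\mu)}^2\leq2|c|\,\nnorm f_2^2 .
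\end{equation}

\subsection{Nilsystems and nilsequences}
A \emph{$k$-step nilsystem} is a translation $x\mapsto ax$ of a nilmanifold
$G/\Gamma$, where $G$ is a $k$-step nilpotent Lie group and $\Gamma$ is discrete and
cocompact. A \emph{nilsequence} is a uniform limit of sequences $(F(a^nx))_{n\in\Z}$
with $F$ continuous. We write $G=G_1\supset G_2\supset\cdots$ for the lower central
series.

\begin{theorem}[Leibman \cite{L1,L2}]\label{T:Leib}
Let $G/\Gamma$ be a nilmanifold and $x\in G/\Gamma$.
\begin{enumerate}
\item If $\phi\colon\Z^D\to G$ is a homomorphism, then the closure of $\phi(\Z^D)x$ is
$Hx$ for a closed subgroup $H\supset\phi(\Z^D)$. The $\Z^D$-action on it is minimal,
distal, and uniquely ergodic.
\item If $a_i\in G$ and $P_i\colon\Z^D\to\Z$ are polynomials, then the sequence
$a_1^{P_1(\w)}\cdots a_\ell^{P_\ell(\w)}x$ is the image under a continuous map of an
orbit $\phi(\w)\hat x$ as in {\rm(1)} in another nilmanifold.
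\end{enumerate}
In particular, for nilsequences $\psi_i$ the averages of $\prod_i\psi_i(P_i(\w))$
converge to the same limit along all F{\o}lner sequences in $\Z^D$.
\end{theorem}

\subsection{The structure of the factors $\cZ_k$}\label{SS:tower}
The next decomposition comes from \cite[Proposition~3.1]{CFH}; see also
\cite[Proposition~3.8]{CF}.

\begin{proposition}\label{P:dec}
Let $(X,\X,\mu,T)$ be a system, $|f|\leq1$, $k\geq2$, and $\varepsilon>0$. Then
$f=f^{\rm s}+f^{\rm u}+f^{\rm e}$, where all three functions are bounded by $2$,
$\nnorm{f^{\rm u}}_k=0$, $\norm{f^{\rm e}}_{L^1(\mu)}\leq\varepsilon$, and
$(f^{\rm s}(T^nx))_{n\in\Z}$ is a nilsequence for almost every $x$.
\end{proposition}

The references state this for $n\in\N$. To get $n\in\Z$, apply it at all the points
$T^{-j}x$; by minimality, nilsequences that agree on a half-line are equal.

If $T$ is ergodic, then $\cZ_k$ is isomorphic to an inverse limit of minimal $k$-step
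nilsystems \cite{HK}. We need the following standard facts about such an inverse limit
$(Z,T)$; see \cite{HKbook}. It is uniquely ergodic, with Haar measure $m_Z$. Each
nilsystem $(G/\Gamma,a)$ in the limit can be presented so that $G$ is generated by $a$
and its identity component. The inverse limits $Z_j$ of the quotients
$G/G_{j+1}\Gamma$ form a tower
$$
Z=Z_k\to Z_{k-1}\to\dots\to Z_0=\{\text{point}\}.
$$
The inverse limit $U_j$ of the groups $G_j/(G_j\cap G_{j+1}\Gamma)$ is a compact
abelian group. It acts continuously and freely on $Z_j$, commuting with $T$, with
quotient $Z_{j-1}$. It is monothetic for $j=1$ and connected for $j\geq2$. In either
case the image of $u\mapsto u^t$ has finite index in $U_j$ for every integer $t\neq0$.

\subsection{Distal extensions}
\begin{lemma}\label{L:distal}
Let $\pi\colon Y\to Y'$ be a factor map between minimal, distal, uniquely ergodic
$\Z^D$-actions on compact metric spaces, with invariant measures $\lambda,\lambda'$.
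Let $O\subset Y$ be open. Then $\pi(O)$ is open, and $\lambda(O\cap\pi^{-1}K)>0$ for
every Borel set $K$ with $\lambda'(\pi(O)\cap K)>0$.
\end{lemma}
\begin{proof}
By Furstenberg's structure theorem \cite{Fu}, $\pi$ is built from isometric extensions
and inverse limits. Composing the homogeneous measures on the fibers gives a continuous
equivariant family of probability measures $\lambda_{y'}$ with support exactly
$\pi^{-1}(y')$ (see also \cite{Gl}). Hence $\pi(O)=\{y'\colon\lambda_{y'}(O)>0\}$, which
is open. Unique ergodicity gives $\lambda=\int\lambda_{y'}\,d\lambda'(y')$, and the
second claim follows.
\end{proof}

\section{Characteristic factors and convergence}
In this section we assume \eqref{E:growth} and prove Theorems~\ref{T:conv}
and~\ref{T:char}.

\subsection{Averages with one term}
The values of a shifted polynomial on $\Phi_N$ may now be much larger than $N$, so even
the case $\ell=1$ needs an argument.

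\begin{lemma}\label{L:one}
Let $P=L+p$ be a shifted polynomial and let $c$ be the absolute value of a non-zero
coefficient of $L$. For every system and every $g\in L^\infty(\mu)$ we have almost
everywhere
$$
\limsup_{N\to\infty}\big|\E_{\w\in\Phi_N}g(T^{P(\w)}x)\big|
\leq c\,\E\big(|\E(g|\cI_{T^c})|\,\big|\,\cI_T\big)(x)\leq c\,\E(|g|\,|\,\cI_T)(x).
$$
\end{lemma}
\begin{proof}
Write $b=b(N)$ and $e=\deg p$, with $e=0$ if $p$ is constant. For a suitable constant
$C_0$ we have $|P|\leq R_N:=C_0(N+b^e)$ on $\Phi_N$. We claim that for each
$\varepsilon>0$ there is $C_\varepsilon$ such that for large $N$ and all
$a\colon\Z\to[0,1]$,
\begin{equation}\label{E:dom}
\E_{\w\in\Phi_N}a(P(\w))\leq\varepsilon+C_\varepsilon\,\E_{|t|\leq R_N}a(t).
\end{equation}
Each value of $P$ is taken on a proportion at most $1/N$ of $\Phi_N$. This gives
\eqref{E:dom} when $b^e\leq N$. Suppose that $b^e>N$ and that, say, $n_1$ occurs in the
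leading form of $p$. Then $\partial_1p$ has degree $e-1$, so there is
$\kappa=\kappa(\varepsilon)>0$ such that for large $N$
\begin{equation}\label{E:deriv}
|\partial_1p(\n)|\geq\kappa b^{e-1}
\end{equation}
outside a proportion $\varepsilon$ of $[b]^s$. Fix $t$ and $n_2,\dots,n_s$. The real
numbers $n_1$ that satisfy \eqref{E:deriv} form $O(1)$ intervals, and $P(\w)=t$ forces
$p(\n)=t+O(N)$. This leaves $O_\kappa(1+N/b^{e-1})$ integers $n_1$, which is
$O_\kappa(N/b^{e-1})$ by \eqref{E:growth}. For each of them there are at most $N^{r-1}$
choices of $\m$. So the points with \eqref{E:deriv} and $P(\w)=t$ have proportion
$O_\kappa(b^{-e})=O_\kappa(1/R_N)$, proving \eqref{E:dom}.

Now let $g_1:=\E(g|\cI_{T^c})$ and $g_2:=g-g_1$. For every $t$,
$$
|g_1(T^tx)|\leq\sum_{u=0}^{c-1}|g_1(T^ux)|=c\,\E(|g_1|\,|\,\cI_T)(x).
$$
It remains to show that the averages of $g_2$ tend to $0$, and we may assume
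$|g_2|\leq1$. Translating one coordinate of $\m$ shows that these averages change by
$o(1)$ if $g_2$ is replaced by $G_H:=\E_{h\in[H]}T^{ch}g_2$. By \eqref{E:dom} and the
pointwise ergodic theorem,
$$
\int\limsup_{N\to\infty}\big|\E_{\w\in\Phi_N}g_2(T^{P(\w)}x)\big|\,d\mu
\leq\varepsilon+C_\varepsilon\norm{G_H}_{L^1(\mu)}.
$$
Let $H\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{A van der Corput estimate along level sets}\label{SS:vdc}
Given an admissible family $P_i=L_i+p_i$, fix $\bv\in\Z^r$ such that
$$
t_i:=L_i(\bv)\neq0\quad\text{for all }i,
$$
and identify $\bv$ with $(\bv,{\bf 0})\in\Z^{r+s}$. Let $\cQ$ be the set of polynomials
$Q=L(\m)+q(\n)$ with rational coefficients, where $L$ is a linear form, $L(\bv)=1$, and
$\deg q\leq d$. Thus $Q(\w+t\bv)=Q(\w)+t$ for $Q\in\cQ$.

Let $Q_0\in\cQ$ and let $D$ be a common denominator of its coefficients. For
$h\in D\Z^{r+s}$ we define a polynomial map with integer coefficients by
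$$
\sigma_h\w:=\w+h-\big(Q_0(\w+h)-Q_0(\w)\big)\bv .
$$
The point $\sigma_h\w$ is the only point of the line $\w+h+\Q\bv$ at which $Q_0$ equals
$Q_0(\w)$. Hence $\sigma$ is an action of $D\Z^{r+s}$ on $\Z^{r+s}$ that preserves
$Q_0$, and
\begin{equation}\label{E:sigma}
Q\circ\sigma_h=Q_0+\tau_h(Q-Q_0)\in\cQ\qquad\text{for }Q\in\cQ .
\end{equation}
On $\Phi_N$, the map $\sigma_h$ changes $\n$ by $O_h(1)$ and $\m$ by
$O_h(b(N)^{d-1})=o(N)$. So $|\sigma_h\Phi_N\triangle\Phi_N|=o(|\Phi_N|)$. Let
$\mathcal H\subset D\Z^{r+s}$ be finite. Replacing $\w$ by $\sigma_h\w$, averaging over
$h\in\mathcal H$, and applying the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{E:vdc}
\big|\E_{\w\in\Phi_N}a(Q_0(\w))F(\w)\big|^2\leq
\E_{h,h'\in\mathcal H}\big|\E_{\w\in\Phi_N}F(\sigma_{h-h'}\w)\overline{F(\w)}\big|+o(1)
\end{equation}
as $N\to\infty$, uniformly over functions $a,F$ bounded by $1$.

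\subsection{Uniformity estimates}
Let $Q_1,\dots,Q_\ell\in\cQ$, and let $P$ be a non-zero integer multiple of $Q_1$ with
integer coefficients. For a system $(X,\X,\mu,T)$ and $|f|\leq1$ put
$$
\Lambda(f;P;Q_2,\dots,Q_\ell):=\int\limsup_{N\to\infty}\sup_{a_2,\dots,a_\ell}
\Big|\E_{\w\in\Phi_N}f(T^{P(\w)}x)\prod_{i=2}^\ell a_i(Q_i(\w))\Big|\,d\mu(x),
$$
the supremum being over all $a_i\colon\Q\to\C$ bounded by $1$.

\begin{proposition}\label{P:pet}
There is $k=k(\ell,d)$ such that if $Q_1-Q_i$ is non-constant for $i=2,\dots,\ell$ and
$\nnorm f_k=0$, then $\Lambda(f;P;Q_2,\dots,Q_\ell)=0$.
\end{proposition}

\begin{proof}
\emph{The linear case.} Suppose that all $Q_1-Q_i$, $i\geq2$, have degree $1$. We show
by induction on $\ell$ that
$$
\Lambda(f;P;Q_2,\dots,Q_\ell)\leq C\,\nnorm f_{\ell+1}\quad\text{whenever }|f|\leq1,
$$
with $C$ depending only on the polynomials. For $\ell=1$ use Lemma~\ref{L:one} and
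\eqref{E:Ic}. For $\ell\geq2$ take $Q_0:=Q_\ell$, and choose $h\in D\Z^{r+s}$ at which
the linear part of $Q_1-Q_\ell$ does not vanish. By \eqref{E:sigma}, each
$Q_i\circ\sigma_{th}-Q_i$ is constant, and $P\circ\sigma_{th}=P+ct$ for an integer
$c\neq0$. Integrating \eqref{E:vdc} with $\mathcal H=\{th\colon t\in[H]\}$ gives
$$
\Lambda(f;P;Q_2,\dots,Q_\ell)^2\leq
\E_{t,t'\in[H]}\Lambda(T^{c(t-t')}f\cdot\bar f;P;Q_2,\dots,Q_{\ell-1}).
$$
We conclude by the induction hypothesis and \eqref{E:dilate}.

\emph{The general case.} We use Bergelson's PET induction \cite{Be}, with the selection
rule of \cite[Section~4]{CF}. Let $e:=\max_{i\geq2}\deg(Q_1-Q_i)$. A \emph{base} is a
member $Q_0$ of the family with $\deg(Q_1-Q_0)=e$. The \emph{type} of a family with a
chosen base is $\omega=(\omega_d,\dots,\omega_1)$, where $\omega_j$ counts the distinct
leading forms of degree $j$ among the polynomials $R_i:=Q_i-Q_0$. Types are well ordered
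lexicographically. We show by induction on $\omega$ that some $k=k(\omega,\ell)$ works.
This suffices, since for given $\ell$ and $d$ there are finitely many types.

By the linear case we may assume $e\geq2$. Let $I$ be the set of $i$ for which $R_i$ is
non-constant. Then $1\in I$, and the factors with $i\notin I$ are functions of $Q_0$. By
\eqref{E:vdc} and \eqref{E:sigma},
\begin{equation}\label{E:step}
\Lambda(f;P;Q_2,\dots,Q_\ell)^2\leq\E_{h,h'\in D[H]^{r+s}}\Lambda_{h-h'} .
\end{equation}
Here $\Lambda_h\leq1$ is the quantity associated with $f$, the polynomial
$P\circ\sigma_h$, and the family
$$
Q_0+\tau_hR_i,\quad Q_0+R_i\qquad(i\in I),
$$
with first member $Q_0+\tau_hR_1$. The factor $\bar f(T^{P(\w)}x)$ is a function of
$Q_1(\w)$ and has been absorbed in the supremum.

For $i\in I$, the homogeneous part of degree $e-1$ of $\tau_hR_1-R_i$ is a non-constant
affine function of $h$. So for $h$ outside finitely many proper affine subspaces,
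\begin{equation}\label{E:generic}
\deg(\tau_hR_1-R_i)\geq e-1\geq1\quad\text{for all }i\in I .
\end{equation}
Also $\tau_h(R_1-R_i)$ is non-constant for $i\neq1$. Thus for such $h$ the new family
satisfies the hypothesis of the proposition.

Choose $j\in I$ with $e':=\deg R_j$ minimal. If $e'=e$, choose it, when possible, so that
$R_j$ and $R_1$ have different leading forms. Then $Q_0+R_j$ is a base of the new family.
Indeed, either $\deg(\tau_hR_1-R_j)=e$, or all $R_i$ with $i\in I$ have the same leading
form. In the second case all differences in the new family have degree at most $e-1$, and
\eqref{E:generic} applies. The new type is computed from the polynomials
$\tau_hR_i-R_j$ and $R_i-R_j$. Its entries of index greater than $e'$ are unchanged, and
the entry of index $e'$ drops by one.

The new family has at most $2\ell$ members, so finitely many sizes and types can occur.
Let $k$ be the largest of the corresponding integers. If $\nnorm f_k=0$, then
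$\Lambda_h=0$ outside the exceptional subspaces, and the right side of \eqref{E:step}
tends to $0$ as $H\to\infty$.
\end{proof}

\subsection{Proof of the convergence results}
\begin{proof}[Proof of Theorem~\ref{T:char}]
The polynomials $Q_i:=P_i/t_i$ lie in $\cQ$, and admissibility says that their
differences are non-constant. Relabel so that $\nnorm{f_1}_{k,T_1}=0$, normalize the
functions, and apply Proposition~\ref{P:pet} with $P=P_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conv}]
This step follows \cite{CF}. Assume $|f_i|\leq1$, and denote \eqref{E:main} by
$A_N(f_i)$. Let $k\geq2$ be as in Theorem~\ref{T:char}. For $j\in\N$,
Proposition~\ref{P:dec} with $T=T_i$ and $\varepsilon=2^{-j}$ gives
$f_i=f^{\rm s}_{i,j}+f^{\rm u}_{i,j}+f^{\rm e}_{i,j}$. Expand the product. Terms with a
factor $f^{\rm u}_{i,j}$ tend to $0$ by Theorem~\ref{T:char}, and terms with a factor
$f^{\rm e}_{i,j}$ are bounded by applying Lemma~\ref{L:one} to $|f^{\rm e}_{i,j}|$. So
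almost everywhere
$$
\limsup_{N\to\infty}|A_N(f_i)-A_N(f^{\rm s}_{i,j})|
\leq C\sum_{i=1}^\ell\E(|f^{\rm e}_{i,j}|\,|\,\cI_{T_i}),
$$
with $C$ independent of $j$. The integrals of the right side are summable in $j$, so it
tends to $0$ almost everywhere. By Theorem~\ref{T:Leib}, $A_N(f^{\rm s}_{i,j})$ converges
almost everywhere to a limit independent of $b$. The same therefore holds for $A_N(f_i)$.
\end{proof}

\section{The optimal ranges}
\subsection{The growth condition}
We rearrange the coordinates of a Bernoulli system, as in the one-variable examples of
\cite{Ber,FLW}.

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Let $P_i(m,n):=m+p_i(n)$ and $b=b(N)$. There are $C$ and infinitely many $N$ with
$N\leq Cb^{d-1}$, and we consider only large such $N$. On $(b/2,b]$ each $p_i$ is
monotone with gaps of order $b^{d-1}$. Hence on $[N]\times(b/2,b]$ each $P_i$ is
$O(1)$-to-one, and $|P_i|$ has order $b^d$. A greedy choice gives a subset $E_N$ of this
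rectangle on which $P_1$ and $P_2$ are both injective, with $|E_N|\geq\gamma|\Phi_N|$ for
a fixed $\gamma>0$.

Choose $N_1<N_2<\cdots$ growing so fast that:
\begin{enumerate}
\item $P_i(E_{N_j})\cap P_i(\Phi_{N_{j'}})=\emptyset$ for $j'<j$ and $i=1,2$;
\item the proportion of $\w\in\Phi_{N_j}$ with
$P_1(\w)\in\bigcup_{j'<j}P_1(E_{N_{j'}})$ is less than $\gamma/2$.
\end{enumerate}
Property (2) can be arranged because each value of $P_1$ has proportion at most $1/N$.

Let $X$ be the product space of independent uniform signs $\xi_t,\xi'_t$, $t\in\Z$. Put
$\zeta_{P_2(\w)}:=(-1)^j\xi_{P_1(\w)}$ for $\w\in E_{N_j}$, and $\zeta_t:=\xi'_t$ for the
remaining $t$. Up to sign, the $\zeta_t$ are distinct coordinates of $X$. Let $T_1$ shift
the sequence $\xi$ and let $T_2$ shift the sequence $\zeta$, each fixing all other
coordinates. Both preserve the measure. Take $f_1:=\xi_0$ and $f_2:=\zeta_0$.

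The integral of $T_1^{P_1(\w)}f_1\cdot T_2^{P_2(\w)}f_2$ equals $(-1)^j$ if
$(P_1,P_2)(\w)\in(P_1,P_2)(E_{N_j})$, and equals $0$ if there is no such $j$. By (1) and
(2), the integral of \eqref{E:poly} at $N=N_j$ has sign $(-1)^j$ and absolute value at
least $\gamma/2$. Since the averages are bounded, this excludes both modes of convergence.
\end{proof}

\subsection{The range of exponents}
\begin{proof}[Proof of Theorem~\ref{T:Lq}]
Assume \eqref{E:rank}. Edmonds' theorem \cite{Ed} states that a non-negative vector
satisfying these rank inequalities is a convex combination of indicators of independent
sets. So $(1/q_i)_i=\sum_I\theta_I{\bf 1}_I$, where $\theta_I>0$, $\sum_I\theta_I=1$, and
$(L_i)_{i\in I}$ is linearly independent for each $I$. For such $I$ the map
$\m\mapsto(L_i(\m))_{i\in I}$ is at most $N^{k-|I|}$-to-one on $[N]^k$. Hence for
non-negative sequences $u_i$,
$$
\E_{\m\in[N]^k}\prod_{i\in I}u_i(L_i(\m))\leq C\prod_{i\in I}\E_{|t|\leq CN}u_i(t).
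$$
Take $u_i(t):=|f_i(T_i^tx)|^{q_i}$ for $q_i<\infty$. H\"older's inequality with weights
$\theta_I$ and the ergodic theorem bound the upper limit of the modulus of \eqref{E:lin}
by
$$
C\prod_{q_i=\infty}\norm{f_i}_{L^\infty(\mu)}
\prod_{q_i<\infty}\E(|f_i|^{q_i}\,|\,\cI_{T_i})(x)^{1/q_i}.
$$
For $q_i<\infty$ we have $\E(|f_i|^{q_i}{\bf 1}_{|f_i|>R}\,|\,\cI_{T_i})\to0$ almost
everywhere as $R\to\infty$. By multilinearity, convergence thus follows from
Theorem~\ref{T:conv} for the truncated functions.

Now suppose that \eqref{E:rank} fails for a set $S$ of rank $\rho$. We may assume that
$q_i<\infty$ for $i\in S$. Choose $0<\theta_i<1/q_i$ with $\sum_{i\in S}\theta_i>\rho$,
and a prime $p$ that divides no non-zero coefficient of the forms. Let $X:=\Z_p^k$, where
$\Z_p$ denotes the $p$-adic integers. For $i\in S$ choose $v_i\in X$ with $L_i(v_i)=1$,
and put
$$
T_ix:=x+v_i,\qquad f_i(x):=|L_i(x)|_p^{-\theta_i}.
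$$
For $i\notin S$ take $T_i={\rm id}$ and $f_i=1$. For $i\in S$ the value $L_i(x)$ is Haar
distributed, so $f_i\in L^{q_i}$, and
$f_i(T_i^{L_i(\m)}x)=|L_i(x+\m)|_p^{-\theta_i}$.

Let $N$ be a power of $p$. The homomorphism $\m\mapsto(L_i(\m))_{i\in S}$ modulo $N$ takes
at most $N^\rho$ values. The congruences $L_i(x+\m)\equiv0\pmod N$, $i\in S$, have the
solution $\m\equiv-x$, so they hold on a proportion at least $N^{-\rho}$ of $[N]^k$. Thus
\eqref{E:lin} is almost everywhere at least $N^{\sum\theta_i-\rho}$, which is unbounded.

Finally, a subspace of dimension $\rho$ projects injectively to some $\rho$ coordinates,
so it contains at most $2^\rho-1$ points of $V_k^*$. As $(2^\rho-1)/\rho$ is increasing,
for the cubic averages with equal exponents \eqref{E:rank} reduces to $q\geq(2^k-1)/k$.
\end{proof}

\section{Multiple recurrence for ergodic transformations}
We prove Theorem~\ref{T:erg}. The images of $x$ in the nilfactors of the various $T_i$ can
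be coupled in an arbitrary way. We therefore need a statement about \emph{all} tuples of
points taken from one set of full measure.

\begin{proposition}\label{P:nilpos}
Let $(Z,T)$ be an inverse limit of minimal $k$-step nilsystems, let $F_1,\dots,F_\ell\geq0$
be bounded Borel functions on $Z$, and let $P_1,\dots,P_\ell$ be admissible with
$P_i({\bf 0})=0$. Assume \eqref{E:growth}. There is a set $Z'\subset Z$ of full measure such
that
$$
\lim_{N\to\infty}\E_{\w\in\Phi_N}\prod_{i=1}^\ell F_i(T^{P_i(\w)}z_i)>0
$$
whenever $z_i\in Z'$ and $F_i(z_i)>0$ for all $i$.
\end{proposition}

We use the tower of Section~\ref{SS:tower}, and $\bv$ and $t_i$ from Section~\ref{SS:vdc}.
For $z\in Z_j^\ell$ consider the array
$$
\tilde z:=\big(T^{P_i(\w)}z_i\big)_{i\in[\ell],\,\w\in\Z^{r+s}},
$$
and let $Y_z$ be its orbit closure under the shifts in $\w$, in the product topology. By
Theorem~\ref{T:Leib}, $Y_z$ is an inverse limit of factors of minimal, distal, uniquely
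ergodic systems, so it has these three properties. Let $\lambda_z$ be its invariant measure.
For sets $A_i\subset Z_j$, write $[A_i]$ for the set of arrays $y$ with
$y_i({\bf 0})\in A_i$ for all $i$.

\subsection{A symmetry shared by all the measures $\lambda_z$}
Let $U_j$ act on arrays by $(u\cdot y)_i(\w):=u^{t_i^j}y_i(\w)$. The commutator argument
below is familiar from the study of diagonal orbits in nilmanifolds \cite{Zi}.

\begin{lemma}\label{L:vert}
For every $j\in[k]$ and $z\in Z_j^\ell$, this action preserves $Y_z$ and $\lambda_z$.
\end{lemma}
\begin{proof}
The action commutes with the shifts, so by unique ergodicity it suffices to show that
$u\cdot\tilde z\in Y_z$. The continuous map $z\mapsto\tilde z$ intertwines
$T^{t_1}\times\dots\times T^{t_\ell}$ with the shift by $\bv$. So it suffices to show that
$(u^{t_i^j}z_i)_i$ lies in the orbit closure of $z$ under this product. For this we may
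assume that $Z_j$ is a $j$-step nilsystem $(G/\Gamma,a)$, presented as in
Section~\ref{SS:tower}.

The orbit closure is $Hz$, for a closed subgroup $H\subset G^\ell$ containing $(a^{t_i})_i$.
Since $a$ generates a dense subgroup of $G/G_2\Gamma$, projecting to $(G/G_2\Gamma)^\ell$
shows that $(g^{t_i})_i\in HG_2^\ell\Gamma^\ell$ for all $g\in G$. As $\Gamma$ is countable,
the $\sigma$-compact subgroup
$$
G':=\{g\in G\colon(g^{t_i})_i\in HG_2^\ell\}
$$
has countable index. So it has positive Haar measure and is open. It contains $a$, hence
$G'=G$. The $j$-fold commutator in $G$ is multiplicative in each variable and depends only on
the variables modulo $G_2$. Taking $j$-fold commutators in $H$ therefore gives
$(u^{t_i^j})_i\in H$ for all $u\in G_j$.
\end{proof}

\subsection{Points of density}
The next lemma uses points of density in the spirit of the proof of the removal lemma by Elek
and Szegedy \cite{ES}.

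\begin{lemma}\label{L:dens}
Let $0\leq j\leq k$ and let $\cA$ be a countable family of Borel subsets of $Z_j$. There is a
set $Z_j'\subset Z_j$ of full measure with the following property. If $A_i\in\cA$ and
$z_i\in A_i\cap Z_j'$ for all $i$, then $\lambda_z(O\cap[A_i])>0$ for every open neighborhood
$O$ of $\tilde z$ in $Y_z$.
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $\pi$ denote the projection
$Z_j\to Z_{j-1}$, and also the induced maps on tuples and arrays. For an open neighborhood $V$
of the identity in $U_j$, put
$$
D_{V,i}A(z):=\E_{u\in V}{\bf 1}_A(u^{t_i^j}z),\qquad z\in Z_j,
$$
where the average is with respect to Haar measure. As $V$ shrinks, $D_{V,i}A\to{\bf 1}_A$ in
$L^1$. By a diagonal argument there are $V_n$ shrinking to the identity such that
\begin{equation}\label{E:dens}
D_{V_n,i}A(z)\to{\bf 1}_A(z)\quad\text{for all }A\in\cA,\ i\in[\ell],
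\end{equation}
for almost every $z$. The image of Haar measure under $u\mapsto u^{t_i^j}$ is absolutely
continuous. So on each fiber of $\pi$ the function $D_{V,i}A$ is a convolution of a bounded
function with an integrable one, and is continuous there.

For $W$ in a countable base of open subsets of $Z_j$, let
$$
K(A,i,n,W):=\Big\{z'\in Z_{j-1}\colon D_{V_n,i}A\geq1-\tfrac1{2\ell}
\text{ on }W\cap\pi^{-1}(z')\Big\}.
$$
By continuity it is equivalent to require the inequality almost everywhere on
$W\cap\pi^{-1}(z')$, so these sets are Borel. The induction hypothesis for this countable
family gives a set $Z'_{j-1}$. Let $Z_j'$ consist of the points of $\pi^{-1}Z'_{j-1}$ that
satisfy \eqref{E:dens}.

Let $z_i$, $A_i$, and $O$ be as in the statement. Choose $n$ and an open set $O_1\ni\tilde z$
in $Y_z$ such that $V_n\cdot O_1\subset O$ and $D_{V_n,i}A_i(z_i)>1-\frac1{2\ell}$ for all
$i$. By continuity on fibers there are basic sets $W_i\ni z_i$ with
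$\pi z_i\in K_i:=K(A_i,i,n,W_i)$. Since $P_i({\bf 0})=0$, the open set $O_2:=O_1\cap[W_i]$
contains $\tilde z$.

Apply Lemma~\ref{L:distal} to $\pi\colon Y_z\to Y_{\pi z}$. The set $\pi(O_2)$ is open, so the
induction hypothesis gives $\lambda_{\pi z}(\pi(O_2)\cap[K_i])>0$. Hence
$E:=O_2\cap\pi^{-1}[K_i]$ has positive measure. If $y\in E$, then
$D_{V_n,i}A_i(y_i({\bf 0}))\geq1-\frac1{2\ell}$ for all $i$, and so $u\cdot y\in O\cap[A_i]$
for at least half of the $u\in V_n$. Lemma~\ref{L:vert} and Fubini's theorem now give
$\lambda_z(O\cap[A_i])\geq\lambda_z(E)/2>0$.
\end{proof}

\subsection{Proof of positivity}
\begin{proof}[Proof of Proposition~\ref{P:nilpos}]
We claim that for all $z_1,\dots,z_\ell$ in a set of full measure,
\begin{equation}\label{E:limit}
\lim_{N\to\infty}\E_{\w\in\Phi_N}\prod_iF_i(T^{P_i(\w)}z_i)
=\int\prod_iF_i(y_i({\bf 0}))\,d\lambda_z(y).
\end{equation}
For continuous functions this holds everywhere by unique ergodicity. In general, choose
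uniformly bounded continuous $F_{i,n}$ that tend to $F_i$ in $L^1(m_Z)$. By
Lemma~\ref{L:one}, outside a single null set of $z_i$ we have for all $n$
$$
\limsup_{N\to\infty}\E_{\w\in\Phi_N}|F_i-F_{i,n}|(T^{P_i(\w)}z_i)
\leq C\norm{F_i-F_{i,n}}_{L^1(m_Z)}.
$$
The law of $y_i({\bf 0})$ under $\lambda_z$ is $T^{t_i}$-invariant, so by unique ergodicity of
$Z$ it is at most $|t_i|\,m_Z$. Letting $n\to\infty$ proves \eqref{E:limit}. Its right side is
positive by Lemma~\ref{L:dens}, applied with $j=k$ to the sets $\{F_i>0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:erg}]
Let $k$ be as in Theorem~\ref{T:char}. Let $\pi_i\colon X\to Z^{(i)}$ realize the factor
$\cZ_k$ of $T_i$ as an inverse limit of minimal nilsystems. Write the conditional expectation
of $f_i$ on this factor as $F_i\circ\pi_i$, with $F_i\geq0$ bounded and Borel. Replacing each
$f_i$ by $F_i\circ\pi_i$ does not change the limit, and $F_i\circ\pi_i>0$ almost everywhere on
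$\{f_i>0\}$.

Let $Z$ be a minimal subset of $Z^{(1)}\times\dots\times Z^{(\ell)}$. It is an inverse limit of
minimal $k$-step nilsystems, and its coordinate projections preserve Haar measure. Lift the
$F_i$ to $Z$, and take $Z'$ from Proposition~\ref{P:nilpos}; we may assume that it is
$\sigma$-compact. Each projection of $Z'$ has full measure. So for almost every $x$, each
$\pi_i(x)$ has a lift $z_i\in Z'$, and the proposition applies to these lifts.
\end{proof}

\section{Failure of multiple recurrence}
Both parts of Theorem~\ref{T:counter} follow from one construction.

\begin{proposition}\label{P:counter}
Let $H,B\in\N$ with $B\geq3200(10+\log H)$. There exist measure preserving transformations
$S_1,\dots,S_B$ of a probability space, whose ergodic components are rotations, and a set $A$
with $\mu(A)>0$, with the following property. Let $E_1,\dots,E_B\subset\Z$ be finite sets whose
union $E$ contains a non-zero integer. Suppose that for each $a\in[B]$, every element of $E$ is
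a sum of at most $H$ elements of $E_a\cup(-E_a)$, repetitions allowed. Then
$$
\mu\Big(A\cap\bigcap_{a=1}^B\bigcap_{t\in E_a}S_a^{-t}A\Big)=0 .
$$
\end{proposition}

The idea is as follows. Suppose that several points of the circle are moved, that the sum of
their distances to $0$ barely changes, and that all but the point nearest to $0$ barely move.
Then that point cannot move far either. So a return to a set of almost full measure turns the
smallness of some frequencies into the smallness of a new one, provided that the new frequency
is assigned to the point nearest to $0$. As the transformations need not commute, we may let
this assignment depend on the point. Iterating, a multiple return forces infinitely many
independent frequencies to be small.

\subsection{Improving the precision}
Each iteration loses precision. We restore it with a random linear code, by an argument of
Gilbert--Varshamov type. For $u\in\T^K$ let $|u|:=\E_{i\in[K]}\norm{u_i}$. This function is
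symmetric and subadditive.

\begin{lemma}\label{L:code}
Let $0<\eta<1$ and $C:=\lceil80\log(200\eta^{-2})\rceil$. For every $K\in\N$ there is a
$CK\times K$ integer matrix $M$ such that for $u\in\T^K$,
$$
|Mu|\leq0.1\quad\Longrightarrow\quad|u|\leq\eta .
$$
\end{lemma}
\begin{proof}
Let $R:=\lceil3\eta^{-2}\rceil$. Choose the rows $\lambda$ of $M$ independently, each as a sum
of $R$ independent steps in $\Z^K$. A step is $0$ with probability $1/2$, and otherwise is
uniform among the vectors $\pm e_i$. If $|u|\geq\eta/2$, then, since $|\sin\pi t|\geq2\norm t$,
$$
\E\cos(2\pi\lambda\cdot u)=\big(1-\E_{i\in[K]}\sin^2\pi u_i\big)^R\leq(1-\eta^2)^R\leq e^{-3}.
$$
As $\norm t\geq(1-\cos2\pi t)/2\pi$, we get $\E\norm{\lambda\cdot u}>0.15$. By Hoeffding's
inequality for variables in $[0,1/2]$, the probability that $|Mu|\leq0.11$ is at most
$e^{-0.0128CK}<(50R)^{-K}$. So for some $M$ we have $|Mu'|>0.11$ for every
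$u'\in(\frac1{50R}\Z/\Z)^K$ with $|u'|\geq\eta/2$.

If $|u|>\eta$, take such a grid point $u'$ within $1/(100R)\leq\eta/2$ of $u$ in each
coordinate. The rows of $M$ have $\ell^1$ norm at most $R$, so $|Mu|\geq|Mu'|-0.01>0.1$.
\end{proof}

\subsection{The construction}
\begin{proof}[Proof of Proposition~\ref{P:counter}]
Put $\delta:=10^{-3}$ and $\eta:=\delta/H$, and take $C$ from Lemma~\ref{L:code}. Then
$C\leq1531+160\log H$, so $B\geq20C+2$. For $j\in\N$ let $K_j:=j+B^2$, and let $M_j$ be the
matrix given by the lemma for $K=K_j$.

\emph{The space.} Let $X$ be the infinite torus, with Haar measure $\mu$, whose coordinates
are the \emph{frequencies} $\alpha_j\in\T^{K_j}$, $j\in\N$, and the \emph{positions}
$$
y_j\in\T^{K_j}\quad(j\leq B),\qquad y_j\in(\T^{21})^{CK_j}\quad(j>B).
$$
For $j>B$ the blocks $\alpha_{j-20C-1},\dots,\alpha_{j-1}$ have together at least
$(20C+1)(K_j-B)\geq20CK_j$ coordinates. Fix $20CK_j$ distinct ones among them, and arrange them
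as an array $\xi_j\in(\T^{20})^{CK_j}$.

\emph{The transformations.} For $j\leq B$ let $R_j(\alpha_j,y_j):=(\alpha_j,y_j+\alpha_j)$. For
$j>B$ consider the compact group
$$
\Gamma_j:=\Big\{(\alpha,\beta)\in\T^{K_j}\times(\T^{21})^{CK_j}\colon
\sum_{i=1}^{21}\beta_{\rho,i}=(M_j\alpha)_\rho\text{ for all }\rho\in[CK_j]\Big\}.
$$
Given $y\in(\T^{21})^{CK_j}$, let $i(\rho)$ be the least $i$ that minimizes $\norm{y_{\rho,i}}$.
Deleting the entry $\beta_{\rho,i(\rho)}$ from each row of $\beta$ defines an isomorphism of
compact groups
$$
\theta_y\colon\Gamma_j\to\T^{K_j}\times(\T^{20})^{CK_j},
$$
because the equations determine the deleted entries. Each $\theta_y$ preserves Haar measure, so
$\Psi_j(\alpha,\beta,y):=(\theta_y(\alpha,\beta),y)$ is an isomorphism of measure spaces. We
regard its target as the space of the coordinates $(\alpha_j,\xi_j,y_j)$. On that space, let
$R_j$ be the conjugate by $\Psi_j$ of the measure preserving map
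$$
(\alpha,\beta,y)\mapsto(\alpha,\beta,y+\beta).
$$
Thus $R_j^t$ sends $y_j$ to $y_j+t\beta$, where $\beta$ is determined by the initial point as
follows:
\begin{equation}\label{E:beta}
(\beta_{\rho,i})_{i\neq i(\rho)}\text{ is row $\rho$ of }\xi_j,\qquad
\sum_{i=1}^{21}\beta_{\rho,i}=(M_j\alpha_j)_\rho .
\end{equation}

The map $R_j$ involves only $y_j$ and frequencies with index in $(j-B,j]$. So for $a\in[B]$ the
maps $R_j$ with $j\equiv a\pmod B$ involve disjoint sets of coordinates. Let $S_a$ be their
product, acting as the identity on all other coordinates. It is invertible and preserves $\mu$.
After conjugation by the $\Psi_j$, it translates some coordinates by a function of the others,
which it fixes. So its ergodic components are rotations.

\emph{The set.} For $j\leq B$ let $A_j:=[0,\eta]^{K_j}$. For $v\in\T^{21}$ put
$\varphi(v):=\sum_i\norm{v_i}$ and $\psi(v):=\min_i\norm{v_i}$. Their means are $21/4$ and
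$1/44$. For $j>B$ let $A_j$ be the set of $y\in(\T^{21})^{CK_j}$ with
$$
\big|\E_{\rho\in[CK_j]}\varphi(y_\rho)-\tfrac{21}4\big|<0.004,\qquad
\E_{\rho\in[CK_j]}\psi(y_\rho)<0.025 .
$$
This set is open, and it contains the point with all rows equal to
$(0,\frac{21}{80},\dots,\frac{21}{80})$. By Hoeffding's inequality the measure of its complement
decays exponentially in $j$. Hence
$$
A:=\{x\in X\colon y_j\in A_j\text{ for all }j\}
$$
has positive measure.

\emph{No recurrence.} Suppose that $x\in A$, and that $S_a^tx\in A$ for all $a\in[B]$ and
$t\in E_a$. We show by induction on $j$ that the frequencies of $x$ satisfy
\begin{equation}\label{E:small}
|t\alpha_j|\leq\delta\quad\text{for all }t\in E .
\end{equation}
Let $j\equiv a\pmod B$. By subadditivity and the hypothesis on $E_a$, it suffices to prove that
$|t\alpha_j|\leq\eta$ for $t\in E_a$. If $j\leq B$, this holds because $y_j$ and $y_j+t\alpha_j$
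both lie in $[0,\eta]^{K_j}$.

Let $j>B$, write $y=y_j$, and let $\beta$ be as in \eqref{E:beta}. Then $y$ and $y+t\beta$ both
lie in $A_j$. Put $e_\rho:=\sum_{i\neq i(\rho)}\norm{t\beta_{\rho,i}}$. The entries of $\xi_j$
are distinct coordinates from $20C+1$ earlier blocks, each of size at most $K_j$. So the
induction hypothesis gives
$$
\E_\rho\,e_\rho\leq\frac{(20C+1)K_j\,\delta}{CK_j}\leq0.021 .
$$
By the triangle inequality and the choice of $i(\rho)$,
$$
\varphi(y_\rho+t\beta_\rho)-\varphi(y_\rho)\geq\norm{t\beta_{\rho,i(\rho)}}-2\psi(y_\rho)-e_\rho .
$$
Also $\norm{t(M_j\alpha_j)_\rho}\leq\norm{t\beta_{\rho,i(\rho)}}+e_\rho$ by \eqref{E:beta}.
Averaging over $\rho$, we get
\begin{align*}
|M_j(t\alpha_j)|&\leq\E_\rho\big(\varphi(y_\rho+t\beta_\rho)-\varphi(y_\rho)\big)
+2\,\E_\rho\psi(y_\rho)+2\,\E_\rho e_\rho\\
&\leq0.008+0.05+0.042=0.1 .
\end{align*}
Lemma~\ref{L:code} gives $|t\alpha_j|\leq\eta$, which proves \eqref{E:small}.

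Fix a non-zero $t\in E$. Since $t\alpha_j$ is Haar distributed on $\T^{K_j}$, we have
$|t\alpha_j|\to1/4$ in probability. So the set of $x$ that satisfy \eqref{E:small} for all $j$
has measure zero.
\end{proof}

\subsection{Proof of Theorem~\ref{T:counter}}
It suffices to treat $k=21$ and $\ell=2\cdot10^5$, as any further transformations can be taken
to be the identity.

(1) Choose distinct non-zero vectors $h_1,\dots,h_{21}\in\mathbb{F}_2^5$. The shortened Hamming
code $\{\ue\in\{0,1\}^{21}\colon\sum_i\epsilon_ih_i=0\}$ has at least $2^{16}$ elements, at
mutual Hamming distance at least $3$. Let $B:=2^{16}-1$, and let $W_1,\dots,W_B$ be the Hamming
balls of radius $1$ around $B$ distinct non-zero codewords. They are disjoint subsets of
$V_{21}^*$. Since $3200(10+\log42)<44000<B$, we can apply Proposition~\ref{P:counter} with
$H=42$. Put $T_\ue:=S_a$ for $\ue\in W_a$, and $T_\ue:={\rm id}$ for the other $\ue$.

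Given $\m\in\N^{21}$, let $E_a:=\{\ue\cdot\m\colon\ue\in W_a\}\subset\N$. Each $m_i$ is a
difference of two elements of $E_a$. So each $\ue\cdot\m$ is a sum of at most $42$ elements of
$E_a\cup(-E_a)$, and the proposition shows that \eqref{E:rec1} fails.

(2) Let $B:=10^5$ and $H:=4\cdot10^5$, so that $3200(10+\log H)<74000<B$. Put
$T_{2a-1}=T_{2a}:=S_a$ for $a\in[B]$. Given $m,n\in\N$, let $E_a:=\{m+(2a-1)n,\ m+2an\}$. Then
$n$ is a difference of two elements of $E_a$. So for $i\in[2B]$ the integer
$m+in=(m+2an)+(i-2a)n$ is a sum of at most $H$ elements of $E_a\cup(-E_a)$, and the proposition
shows that \eqref{E:rec2} fails. \qed

\end{document}
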